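\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\EDD}{EDdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The Euclidean Distance Degree of Conics in Two Views}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two pinhole cameras photograph a conic in $\PP^3$, and the two image conics are measured with noise. To correct the measurement, one looks for the nearest point on the conic multiview variety, an eightfold in $\PP^5\times\PP^5$. The number of complex critical points of this problem is the Euclidean distance degree. Rydell and Sundelius conjectured that it equals $538$ for generic cameras. We disprove the conjecture and determine the degree. It is $663$ in generic affine charts and $613$ in the standard chart, and it is odd whenever the same chart is used in both images. We also compute all polar degrees of the cone over the variety.
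\end{abstract}

\section{Introduction and Main Results}

Let $C\in\CC^{3\times4}$ be a matrix of rank $3$. It defines a \emph{pinhole camera}, the projection $\PP^3\dashrightarrow\PP^2$ from the \emph{center} $\ker C$. The picture of a general conic in $\PP^3$ is a plane conic
\[
q=\gamma_0x^2+\gamma_1xy+\gamma_2xz+\gamma_3y^2+\gamma_4yz+\gamma_5z^2,
\]
which we regard as a point of $\PP^5$. For a pair $\mathcal C=(C_1,C_2)$ of cameras with distinct centers, the \emph{conic multiview variety} $X_{\mathcal C}\subset\PP^5\times\PP^5$ is the closure of the set of pairs of pictures of a common conic. We write $\widehat X_{\mathcal C}\subset\CC^6\times\CC^6$ for the cone over it.

Distances between conics are measured with the bilinear form $\langle q,q'\rangle=\sum_k\gamma_k\gamma_k'$. A \emph{chart} is an affine hyperplane $\{h=1\}\subset\CC^6$, where $h$ is a linear form such that $\langle\ ,\ \rangle$ is nondegenerate on $\ker h$. Every nonzero real $h$ qualifies. The \emph{standard chart} is given by $h=\gamma_5$. Two charts determine the affine variety
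\[
X_{\mathcal C}(h_1,h_2):=\{(q_1,q_2)\in\widehat X_{\mathcal C}\mid h_1(q_1)=h_2(q_2)=1\}.
\]
Its \emph{Euclidean distance degree}, or ED degree, is the number of critical points of
\[
\langle q_1-u_1,q_1-u_1\rangle+\langle q_2-u_2,q_2-u_2\rangle
\]
on its smooth locus, for generic data $(u_1,u_2)$. The ED degree of $\widehat X_{\mathcal C}$ is defined in the same way. Our aim is to compute these numbers.

The ED degree was introduced in \cite{DHOST}, with triangulation in computer vision as a motivating example; see also the survey \cite{KK}. For a point seen in two views it equals $6$, by Hartley and Sturm \cite{HS}. Maxim, Rodriguez and Wang \cite{MRW} determined it for a point seen in any number of generic views, and Duff and Rydell \cite{DR} studied it for a range of multiview varieties of points and lines. Reconstruction from conics is also a classical subject, and the compatibility conditions for two views go back to Quan \cite{Quan}. Rydell and Sundelius \cite{RS} found the ideal and the singular locus of $X_{\mathcal C}$. On the basis of monodromy computations, they conjectured that its ED degree is $538$ for two generic cameras. One obstacle to an exact count is that $X_{\mathcal C}$ is singular in codimension one, so the formulas for smooth varieties do not apply.

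The ED degree of a multiprojective variety depends on the charts. We begin with the generic choice.

\begin{theorem}\label{thm:generic}
For generic charts $h_1,h_2$ and generic cameras $\mathcal C$,
\[
\EDD X_{\mathcal C}(h_1,h_2)=\EDD\widehat X_{\mathcal C}=663 .
\]
\end{theorem}

The proof is completed in Section~\ref{sec:group}. In practice one normalizes both image conics by the same fixed rule, and then the degree can drop. The next theorem covers this situation.

\begin{theorem}\label{thm:special}
Fix any chart $h$, and let $\mathcal C$ be generic. Then $\EDD X_{\mathcal C}(h,h)$ is odd and at most $663$. For the standard chart it equals $613$.
\end{theorem}

Thus the conjecture fails for generic charts, for the cone, and for every chart common to the two images. We have not repeated the numerical experiments of \cite{RS}. A monodromy run can stop before it has found every solution, which would be consistent with our larger values. The proofs below use no computer calculation.

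Both theorems are deduced from the geometry of the \emph{conormal variety} $\Lambda\subset\CC^{12}\times(\CC^{12})^*$. This is the closure of the set of pairs $(q,\xi)$, where $q$ is a smooth point of $\widehat X_{\mathcal C}$ and $\xi$ vanishes on the tangent space at $q$. It is irreducible of dimension $12$, and it defines a tenfold in $\PP^{11}\times\PP^{11}$. For $1\le j\le 11$, the \emph{polar degree} $\delta_j$ is the number of points of this tenfold that satisfy $11-j$ generic linear conditions on $q$ and $j-1$ generic linear conditions on $\xi$.

\begin{theorem}\label{thm:polar}
For any two cameras with distinct centers, the nonzero polar degrees are
\[
(\delta_2,\delta_3,\dots,\delta_8)=(12,\,52,\,134,\,192,\,168,\,84,\,21).
\]
Their sum is $663$.
\end{theorem}

In Section~\ref{sec:conormal} we construct a double cover of $\Lambda$ that is cut out by two equations, up to one residual component. In Section~\ref{sec:polar} we use these equations to prove Theorem~\ref{thm:polar}. Section~\ref{sec:group} passes from polar degrees to ED degrees by moving the cameras. Finally, Section~\ref{sec:special} treats non-generic charts and proves Theorem~\ref{thm:special}. Our reference for intersection theory is \cite{Fulton}.

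\section{The Conormal Variety for Two Cameras}\label{sec:conormal}

The main result of this section is Proposition~\ref{prop:model}. Its geometric content is the following. A general conormal vector consists of a pair of points in each image, and these two points form a self-polar triangle together with the epipole. We first compactify the space of such triangles, and then impose the two equations that couple the images.

\subsection{Conormal Vectors}

Changing coordinates in $\PP^3$ and in the two images does not affect the polar degrees. Until Section~\ref{sec:group} we therefore assume that the cameras are $(x_0:x_1:x_2)$ and $(x_0:x_1:x_3)$, and we write $\widehat X$ for the cone. Both image planes are then $\PP(V)$ with $V=\CC^3$, and both epipoles are $e=(0,0,1)$. Put $W:=V/\langle e\rangle$.

A conic is an element $q\in S^2V^*$, and a linear form on conics is an element $\xi\in S^2V$. We denote the projections $V\to W$ and $S^2V\to S^2W$ by a bar. The two tangents to $q$ through the epipole are given by the binary quadric
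\[
q(e,e)\,q-q(e,\cdot)^2\in S^2W^*.
\]
We use the following result of \cite{RS}: \emph{the conic multiview variety is irreducible of dimension $8$, and it consists of the pairs $(q_1,q_2)$ for which these two binary quadrics are linearly dependent.}

\begin{lemma}\label{lem:conormal}
Let $q_i=\ell_i^2+D_i$, where $\ell_i\in V^*$ satisfies $\ell_i(e)\neq0$, and $D_1,D_2\in S^2W^*$ are nonzero and proportional. Then $(q_1,q_2)$ is a smooth point of $\widehat X$. A pair $(\xi_1,\xi_2)$ is conormal there if and only if
\[
\xi_i(\ell_i,\cdot)=0,\qquad \bar\xi_i(D_i)=0\quad(i=1,2),\qquad D_1\otimes\bar\xi_1+D_2\otimes\bar\xi_2=0 .
\]
\end{lemma}

\begin{proof}
The map $(\ell,D)\mapsto\ell^2+D$ is an \'etale double cover from $\{\ell(e)\ne0\}$ to $\{q(e,e)\ne0\}$. The binary quadric attached to $\ell^2+D$ is $\ell(e)^2D$. In these coordinates, $\widehat X$ is given by arbitrary $\ell_i$ and by $D_i=c_iD$. The three conditions are obtained by varying $\ell_i$, $c_i$ and $D$, respectively.
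\end{proof}

In particular, at every point of $\Lambda$,
\begin{equation}\label{eq:closed}
\det\xi_1=\det\xi_2=0,\qquad\text{and}\qquad \bar\xi_1,\bar\xi_2\text{ are linearly dependent.}
\end{equation}

\subsection{A Bundle of Conics with a Self-Polar Triangle}

Let $F=\{(p,P)\in\PP(W)\times\PP(V)\mid \bar P\in\langle p\rangle\}$ be the blow-up of the image plane at the epipole. Let $M$ be the blow-up of $F\times F$ along the diagonal, with exceptional divisor $E$. We write $(p,P,p',P')$ for a point of $F\times F$ and consider the projection
\[
\pi\colon M\to S:=\PP(W)\times\PP(W).
\]
Away from the diagonal of $S$, its fibers are $\PP^1\times\PP^1$. Over the diagonal, they have a second component, a surface in $E$. Since $M$ and $S$ are smooth and all fibers have dimension two, $\pi$ is flat. It is smooth outside the curves in which the two components of a fiber meet.

Let $\alpha,\alpha'\in W^*$ be equations of $p,p'$, and put $\ell:=\det(P,P',\cdot)\in V^*$. For general $P,P'$, these are the sides of the triangle $e,P,P'$. We denote by $\Xi\subset S^2V\otimes\OO_M$ the line bundle spanned by $PP'$. We denote by $N_0\subset S^2W^*\otimes\OO_M$ the rank two bundle of binary quadrics that annihilate $pp'$.

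After choosing a basis of $W$, every point of $F\times F$ has a neighborhood on which
\[
P=(\lambda,\lambda t,\mu),\qquad P'=(\lambda',\lambda't',\mu'),\qquad \alpha=y-tx,\qquad\alpha'=y-t'x .
\]
The diagonal of $F\times F$ is cut out by
\[
\varepsilon:=t'-t\qquad\text{and}\qquad\omega:=\lambda'\mu-\lambda\mu'.
\]
If $\tau$ is a local equation of $E$, then $(\varepsilon,\omega)=\tau(\tilde\varepsilon,\tilde\omega)$, where $\tilde\varepsilon$ and $\tilde\omega$ have no common zero. A frame of $N_0$ is given by $\alpha^2$ and $\beta:=(\alpha^2-\alpha'^2)/\varepsilon=x(\alpha+\alpha')$.

\begin{lemma}\label{lem:bundle}
The span of $\ell^2,\alpha^2,\alpha'^2$ at a general point of $M$ extends to a subbundle $N\subset S^2V^*\otimes\OO_M$ of rank three. It fits into an exact sequence
\[
0\to N_0\to N\to\Xi(E)\to0 .
\]
\end{lemma}

\begin{proof}
We have $\ell=\lambda\lambda'\varepsilon z-\lambda\mu'\alpha+\lambda'\mu\alpha'$. Squaring, and using $\alpha-\alpha'=\varepsilon x$, gives
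\begin{equation}\label{eq:square}
\ell^2=\lambda\lambda'\varepsilon\,n-\lambda\mu'\omega\,\alpha^2+\lambda'\mu\omega\,\alpha'^2,
\end{equation}
where
\[
n:=2\omega\,z\alpha+\varepsilon\,(\lambda\lambda'z^2-2\lambda'\mu\,xz+\mu\mu'x^2).
\]
Modulo $N_0$ we have $n=\ell^2/\det(\bar P,\bar P')$. Hence $n$ defines a global map $\Xi\to(S^2V^*\otimes\OO)/N_0$ on $F\times F$. We claim that its zero scheme is the diagonal.

Suppose that $\varepsilon\neq0$ and $n\in N_0$. The terms involving $z$ give $\lambda\lambda'=\lambda'\mu=\lambda\mu'=0$, and then $\mu\mu'=0$ because $x^2\notin N_0$. This is impossible. If $\varepsilon=0$ and $\omega\ne0$, then $n=2\omega z\alpha\notin N_0$. On the diagonal, the coefficient of $\varepsilon$ in $n$ is a nonzero multiple of $(\lambda z-\mu x)^2$. It does not lie in $N_0\oplus\langle z\alpha\rangle=\alpha V^*$. So near the diagonal, the zero scheme has ideal $(\varepsilon,\omega)$. This proves the claim.

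It follows that $\alpha^2$, $\beta$ and $\tilde n:=n/\tau$ are everywhere independent on $M$. They form a frame of the required bundle.
\end{proof}

Let $a,a'$ be the pullbacks of the point classes of the two factors of $S$. Every $q\in N$ satisfies $q(P,\cdot)\in\langle\alpha'\rangle$ and $q(P',\cdot)\in\langle\alpha\rangle$, because these closed conditions hold over a general point of $M$. We obtain two maps of bundles,
\begin{equation}\label{eq:phi}
\begin{aligned}
\varphi&\colon N\otimes\Xi\to\langle p'\rangle\otimes\langle\alpha'\rangle\cong\OO(-2a'),&q\otimes PP'&\mapsto\bar P'\otimes q(P,\cdot),\\
\varphi'&\colon N\otimes\Xi\to\langle p\rangle\otimes\langle\alpha\rangle\cong\OO(-2a),&q\otimes PP'&\mapsto\bar P\otimes q(P',\cdot).
\end{aligned}
\end{equation}
In the local coordinates above, we regard them as linear forms on $N$.

\begin{lemma}\label{lem:rank}
Locally, $\varphi-\varphi'=\tau\psi$ for a linear form $\psi$ on $N$. Where $\lambda\lambda'\ne0$, the forms $\varphi$ and $\psi$ are independent. The forms $\varphi$ and $\varphi'$ can both be zero only where $\lambda=\lambda'=0$.
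\end{lemma}

\begin{proof}
The pair $(\varphi,\varphi')$ takes the values $(0,0)$, $(0,\lambda\lambda'\varepsilon)$ and $(-\lambda\lambda'\varepsilon,0)$ on $\ell^2$, $\alpha^2$ and $\alpha'^2$. By \eqref{eq:square}, in the frame $\alpha^2,\beta,\tilde n$ we have
\[
\varphi=(0,\ \lambda\lambda',\ \lambda'\mu\tilde\omega),\qquad
\varphi'=(\lambda\lambda'\varepsilon,\ \lambda\lambda',\ \lambda\mu'\tilde\omega),\qquad
\psi=(-\lambda\lambda'\tilde\varepsilon,\ 0,\ \tilde\omega^2).
\]
The first two statements follow. If $\lambda=0\neq\lambda'$, then $\omega=\lambda'\mu\ne0$, so $\varphi\ne0$. The case $\lambda'=0\ne\lambda$ is symmetric.
\end{proof}

\subsection{Two Equations for the Conormal Variety}

Put $Y:=M\times_SM$. This is a local complete intersection of dimension $6$. It is integral, since it is flat over $S$ with integral generic fiber. Let $N_i$ and $\Xi_i$ be the pullbacks of $N$ and $\Xi$ from the $i$-th factor. Let $\TT$ be the total space of $N_1\oplus N_2\oplus\Xi_1\oplus\Xi_2$ with the locus $\xi_1=\xi_2=0$ removed. It has dimension $14$, and the tautological map
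\[
f\colon\TT\to\CC^{12}\times\big((\CC^{12})^*\setminus\{0\}\big)
\]
is proper. We define $\Gamma\subset\TT$ as the zero scheme of
\[
\Phi:=\varphi(q_1\otimes\xi_1)+\varphi(q_2\otimes\xi_2),\qquad
\Phi':=\varphi'(q_1\otimes\xi_1)+\varphi'(q_2\otimes\xi_2).
\]
We show that $\Gamma$ has the expected codimension, and then check reducedness at general points. The same scheme of argument is used for line multiview varieties in \cite[Section~2]{BDGRS}.

\begin{proposition}\label{prop:model}
The scheme $\Gamma$ is reduced and has exactly two components $\Gamma_0,\Gamma_1$, both of dimension $12$. The first satisfies $f_*[\Gamma_0]=2[\Lambda]$. The second is the divisor of $\Phi$ on the restriction of $\TT$ to $E\times_SE$.
\end{proposition}

\begin{proof}
Let $T$ be the complement of the zero section in $\Xi_1\oplus\Xi_2$, so that $\dim T=8$. Over $T$, the pair $(\Phi,\Phi')$ is a linear map from $N_1\oplus N_2$ to a bundle of rank two, and $\Gamma$ is its kernel. We stratify $T$ by the rank of this map, using Lemma~\ref{lem:rank}.

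If the rank is at most one, then for each $i$ one of three conditions holds: $\xi_i=0$, or $\lambda_i\lambda_i'=0$, or the $i$-th point lies in $E$. The divisor $\{\lambda\lambda'=0\}$ of $M$ has one-dimensional fibers over $S$. Therefore every combination of these conditions has codimension at least two, except when both points lie in $E$. That locus is an irreducible divisor, and the rank at its general point is one.

If the rank is zero, then for each $i$ either $\xi_i=0$ or $\lambda_i=\lambda_i'=0$. The fibers of $\{\lambda=\lambda'=0\}$ over $S$ are points off the diagonal and curves on it. As $\xi_1,\xi_2$ are not both zero, the rank zero locus has codimension at least three.

A stratum of rank $k$ and codimension $c$ contributes a subset of dimension $14-k-c$ to $\Gamma$, and every component of $\Gamma$ has dimension at least $12$. Hence there are two components, both of dimension $12$. One, $\Gamma_0$, dominates $T$. The other, $\Gamma_1$, lies over $E\times_SE$. In particular, $\Gamma$ is a local complete intersection, and so it is Cohen--Macaulay.

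At a general point of $\Gamma_0$, the scheme $\Gamma$ is a vector bundle over $T$. At a general point of $\Gamma_1$, the space $\TT$ is smooth over $S$, and we may take $\tau=\varepsilon$ in both factors. The ideal of $\Gamma$ is then $(\Phi,\varepsilon\Psi)$, where $\Psi=\psi(q_1\otimes\xi_1)+\psi(q_2\otimes\xi_2)$. By Lemma~\ref{lem:rank}, $\Psi$ is nonzero at this point, so the ideal equals the reduced ideal $(\Phi,\varepsilon)$. Thus $\Gamma$ is generically reduced, and therefore reduced. The description of $\Gamma_1$ follows, because $\Phi=\Phi'$ over $E\times_SE$.

Finally, at a general point of $\Gamma_0$ we can write $q_i=k_i\ell_i^2+D_i$, with $D_i=c_i\alpha^2+c_i'\alpha'^2$, and $\bar\xi_i=b_i\,pp'$. The equations become
\[
\Phi=-\varepsilon(b_1c_1'+b_2c_2')=0,\qquad\Phi'=\varepsilon(b_1c_1+b_2c_2)=0,
\]
that is, $b_1D_1+b_2D_2=0$. By Lemma~\ref{lem:conormal}, $f$ maps this point into $\Lambda$. Its image determines it up to the order of $p$ and $p'$, and both orders occur. Since $\Lambda$ is irreducible of dimension $12$, we get $f_*[\Gamma_0]=2[\Lambda]$.
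\end{proof}

\section{Polar Degrees of the Conic Multiview Variety}\label{sec:polar}

In this section we prove Theorem~\ref{thm:polar}. By Proposition~\ref{prop:model}, it suffices to compute the bidegrees of $\Gamma$ and $\Gamma_1$. These reduce to intersection numbers for a single image.

Let $d:=a+a'$ be the class of the diagonal of $S$, and let $\pt:=aa'$, so that $d^2=2\,\pt$. Let $w:=-c_1(\Xi)$, which is the sum of the hyperplane classes of $P$ and $P'$. We have $c(N_0)=1/(1+d)$. By Lemma~\ref{lem:bundle}, the Segre class of $N$ is
\[
s(N)=\frac1{c(N)}=\frac{1+d}{1-w+E}.
\]
With a formal variable $r$, we define a class on $S$ and a class on its diagonal $\PP^1$ by
\[
\sigma:=\pi_*\frac{s(N)}{1-rw},\qquad\qquad\kappa:=(\pi|_E)_*\frac{s(N)}{1-rw}\bigg|_E .
\]

\begin{lemma}\label{lem:push}
We have $\kappa=(2+2r)+(2+6r+4r^2)\,\pt$ and $\sigma=\sigma_0+\sigma_1d+\sigma_2\,\pt$, where
\[
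\sigma_0=2+2r+2r^2,\qquad\sigma_1=1+3r+5r^2+3r^3,\qquad\sigma_2=2r+8r^2+12r^3+6r^4 .
\]
\end{lemma}

\begin{proof}
Let $L$ be the hyperplane class on $F$. It has degree one on the fibers of $F\to\PP(W)$, and $L^2=1$. Hence
\[
\pi_*w^2=2,\qquad\pi_*w^3=3d,\qquad\pi_*w^4=6\,\pt .
\]
On the diagonal of $F\times F$ we have $w=2L$. Its normal bundle is $T_F$, with $c_1=2L+a$, $c_1^2=8$ and $c_2=4$. The classes $E,E^2,E^3,E^4$ push forward to the classes $0,-1,-c_1,c_2-c_1^2$ on this diagonal \cite[Corollary~4.2.2]{Fulton}. So the remaining monomials with nonzero image are
\[
\pi_*E^2w=\pi_*E^3=-2d,\qquad\pi_*E^2w^2=\pi_*E^4=-4\,\pt,\qquad\pi_*E^3w=-6\,\pt .
\]
Expanding $1/(1-w+E)=\sum_m(w-E)^m$ gives the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
k&0&1&2&3&4\\\hline
\pi_*\frac{w^k}{1-w+E}&2-d+2\,\pt&2+d&2+3d+2\,\pt&3d+6\,\pt&6\,\pt\\
\pi_*\frac{Ew^k}{1-w+E}&2d-2\,\pt&2d+2\,\pt&4\,\pt&0&0
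\end{array}
\]
Multiply the $k$-th column by $(1+d)r^k$ and sum over $k$. The first row gives $\sigma$. The second row gives the image of $\kappa$ in $S$, where the fundamental class of the diagonal becomes $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
The schemes $\Gamma,\Gamma_0,\Gamma_1$ are homogeneous in $q$ and in $\xi$ separately. They define ten-dimensional subschemes of $\PP(N_1\oplus N_2)\times_Y\PP(\Xi_1\oplus\Xi_2)$. Let $H$ and $K$ be the two tautological hyperplane classes. For such a subscheme $\Gamma'$, put
\[
\delta(\Gamma'):=\sum_{j=1}^{11}r^j\int_{\Gamma'}H^{11-j}K^{j-1}=\int_{\Gamma'}\frac{r}{(1-H)(1-rK)}.
\]
The class $H^{5+i}K^{1+k}$ pushes forward to $s_i(N_1\oplus N_2)\,s_k(\Xi_1\oplus\Xi_2)$ on $Y$, and this is zero if $i$ or $k$ is negative. By flat base change, for $0\le i\le2$ and $k=0,1,2$ the class
\[
\frac{rH^iK^k}{(1-H)(1-rK)}\qquad\text{pushes forward to}\qquad r^2\sigma^2,\quad r\sigma^2,\quad\sigma^2-(\sigma|_{r=0})^2
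\]
on $S$, respectively. Here $\int_S(\sigma|_{r=0})^2=\int_S(2+d)^2=2$.

By \eqref{eq:phi}, the class of $\Gamma$ is $(H+K-2a)(H+K-2a')$. Lemma~\ref{lem:push} now gives
\begin{align*}
\delta(\Gamma)&=\int_S\sigma^2\big((1+r)^2-2r(1+r)d+4r^2\pt\big)-2\\
&=2(1+r)^2(\sigma_0\sigma_2+\sigma_1^2)-8r(1+r)\sigma_0\sigma_1+4r^2\sigma_0^2-2\\
&=2\,(4r+28r^2+80r^3+158r^4+200r^5+168r^6+84r^7+21r^8).
\end{align*}
The component $\Gamma_1$ is a divisor of class $H+K-2a'$ over $E\times_SE$. In the same way,
\[
\delta(\Gamma_1)=\int_{\PP^1}\kappa^2\big(r(1+r)-2r^2\pt\big)=2\,(4r+16r^2+28r^3+24r^4+8r^5).
\]
By Proposition~\ref{prop:model},
\[
\sum_j\delta_jr^j=\frac{\delta(\Gamma)-\delta(\Gamma_1)}2=12r^2+52r^3+134r^4+192r^5+168r^6+84r^7+21r^8.\qedhere
\]
\end{proof}

\begin{remark}
The extreme coefficients can be checked independently. We must have $\delta_1=0$, since $\widehat X$ has codimension two. The number $\delta_2$ is the degree of the locus where a $2\times3$ matrix of quadrics drops rank, namely $3\cdot2^2=12$. The number $\delta_8$ is the degree of the dual variety. Conditions \eqref{eq:closed} define a scheme of degree $27$, and removing its two cubic components $\bar\xi_1=0$ and $\bar\xi_2=0$ leaves $21$.
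\end{remark}

\section{Coordinate Changes and Generic Charts}\label{sec:group}

We now return to the image coordinates in which distances are measured. As for lines \cite[Section~4]{BDGRS}, we move between camera pairs by changing coordinates. Every pair with distinct centers is obtained from the pair in Section~\ref{sec:conormal} by a coordinate change in $\PP^3$, which does not affect the variety, and an element $g\in\GL_3\times\GL_3$. So for generic cameras, $\widehat X_{\mathcal C}=g\cdot\widehat X$ with $g$ generic. From now on, $\Lambda$ is the conormal variety of this translate, and the constructions of Section~\ref{sec:conormal} are transported by $g$. The degree of the cone $\Lambda\subset\CC^{24}$ is the sum of its bidegrees \cite[Chapter~8]{MS}, which is $663$.

Under a transversality hypothesis, the ED degree of a cone is the sum of its polar degrees \cite[Theorem~5.4]{DHOST}. We need a version for charts, and we must verify transversality for our fixed metric.

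View $q$, $\xi$ and $h$ as symmetric matrices, with pairing $\xi(q)=\tr(q\xi)$. Then $\langle q,q'\rangle=\tr(q^\sharp q')$, where $q^\sharp:=2q-\diag(q)$. For a chart $h$, define the linear maps
\[
v(q,\xi):=q^\sharp+\xi\bmod h,\qquad\rho(q,\xi):=\big(h(q),\,v(q,\xi)\big)\in\CC\times\CC^5,
\]
and put $Z_h:=\ker\rho$. We write points of $\Lambda$ as $(x_1,x_2)$ with $x_i=(q_i,\xi_i)$, and we write $v_i,\rho_i$ for these maps on the $i$-th factor. Let $\Lambda'$ be the hyperplane section $h_1(q_1)=h_2(q_2)$ of $\Lambda$.

\begin{proposition}\label{prop:count}
Suppose that $B:=\Lambda\cap(Z_{h_1}\times Z_{h_2})$ has dimension at most one. Then
\[
\EDD X_{\mathcal C}(h_1,h_2)=663-\sum_{b\in\PP(B)}e_b,
\]
where $e_b$ is the Samuel multiplicity of the ideal $(\rho_1,\rho_2)$ in the local ring of $\PP(\Lambda')$ at $b$.
\end{proposition}

\begin{proof}
The variety $\Lambda$ is invariant under $(q_i,\xi_i)\mapsto(t_iq_i,t_i^{-1}\xi_i)$. Hence the slice $\Lambda_h$ given by $h_1(q_1)=h_2(q_2)=1$ is integral of dimension $10$. A smooth point $q$ of $X_{\mathcal C}(h_1,h_2)$ is critical for the data $u$ if and only if $q_i^\sharp+\xi_i\equiv u_i^\sharp\bmod h_i$ for some conormal vector $\xi$ of $\widehat X_{\mathcal C}$ at $q$. This $\xi$ is unique, because $\xi_i(q_i)=0$. The points of $\Lambda_h$ over the singular locus form a set of dimension less than $10$. So the ED degree is the degree of $(v_1,v_2)\colon\Lambda_h\to\CC^{10}$.

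This map is the affine part of the linear projection $(h_1(q_1):v_1:v_2)\colon\PP(\Lambda')\dashrightarrow\PP^{10}$. The source has degree $663$, and the base locus is the finite set $\PP(B)$. The formula follows by applying \cite[Proposition~4.4]{Fulton} to each component of $\PP(\Lambda')$.
\end{proof}

The next lemma locates $B$. It is a variant of Kleiman's transversality theorem \cite{Kleiman} for an action that is not transitive.

\begin{lemma}\label{lem:moment}
Let $A=(S^2V^*)^n$ and $G=\GL_3^n$. Let $\Sigma\subset A\times A^*$ be a variety on whose smooth locus the function $\xi(q)$ and the one-form $\xi(dq)$ vanish. Let $Z\subset A\times A^*$ be a linear subspace such that $\xi(q')=\xi'(q)$ for all $(q,\xi),(q',\xi')\in Z$. For generic $g\in G$, every point of $g\Sigma\cap Z$ satisfies the matrix equations $q_i\xi_i=0$ for $1\le i\le n$.
\end{lemma}

\begin{proof}
The form $\xi(dq)$ vanishes on a resolution of $\Sigma$. It therefore vanishes on the smooth locus of every subvariety of $\Sigma$.

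Let $J$ be a component of $\{(g,x)\in G\times Z\mid g^{-1}x\in\Sigma\}$ that dominates $G$. Write $x=(q,\xi)=g\cdot(q_0,\xi_0)$. On $Z$ we have $2\xi(dq)=d(\xi(q))$. Hence, on the smooth locus of $J$,
\[
0=\xi(dq)=\xi\big((dg\,g^{-1})\cdot q\big)+\xi_0(dq_0)=\xi\big((dg\,g^{-1})\cdot q\big).
\]
The map $J\to G$ is a submersion at a general point. There, $\xi$ annihilates the tangent space to the orbit $G\cdot q$, which means that $q_i\xi_i=0$ for all $i$. This is a closed condition, so it holds on all of $J$. A generic $g$ avoids the images of the other components.
\end{proof}

The lemma applies to the conormal variety of any cone. It applies to $Z_h$, to the space $\{q^\sharp+\xi=0\}$, and to their products, since on these $\xi(q')=-\langle q,q'\rangle$.

\begin{lemma}\label{lem:metric}
\begin{enumerate}
\item If $qq^\sharp=0$, then $q=0$.
\item Let $h$ be a generic chart or the standard chart. If $(q,\xi)\in Z_h$ and $q\xi=0$, then $q=0$ and $\xi\in\langle h\rangle$.
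\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equation reads $2q^2=q\diag(q)$. Transposing shows that $q$ commutes with $\diag(q)$. So $q$ splits into blocks, each with a constant diagonal entry $c$, and each satisfying $2q^2=cq$. If $c\ne0$, the eigenvalues of the block are $0$ or $c/2$, and their mean cannot be $c$. If $c=0$, the block has square zero and size at most three, so its rank is at most one. A symmetric matrix of rank at most one with zero diagonal is zero.

(2) Write $q^\sharp+\xi=\nu h$. By (1), we may assume that $\nu=1$. Then $\langle q,q\rangle=h(q)=0$.

For $k=1,2,3$, the set $\{\rank q=k,\ q\xi=0\}$ is irreducible of dimension $6$, and $\langle q,q\rangle$ does not vanish identically on it. So the forms $h=q^\sharp+\xi$ that arise with $q\ne0$ lie in a set of dimension at most $5$. This settles the generic case.

For the standard chart, $h=\diag(0,0,1)$. We have $q_{33}=0$ and $2q^2=q\diag(q_{11},q_{22},1)$. Split $q$ into blocks according to the entries of this diagonal matrix. The blocks not containing the index $3$ vanish as in (1). If the remaining block has size $k$, then it has trace $k-1$ and is diagonalizable with eigenvalues $0$ or $1/2$. Hence $k\le2$. For $k=2$, the block would be half the identity, which contradicts $q_{33}=0$. So $k=1$ and $q=0$.
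\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Lemmas~\ref{lem:moment} and~\ref{lem:metric}, every point of $B$ has $q_i=0$ and $\xi_i\in\langle h_i\rangle$. A generic $h_i$ is invertible, so \eqref{eq:closed} forces $\xi_i=0$. Thus $B=\{0\}$, and Proposition~\ref{prop:count} gives $663$.

The ED degree of $\widehat X_{\mathcal C}$ is the degree of the linear map $\Lambda\to\CC^{12}$ with components $q_i^\sharp+\xi_i$. By Lemmas~\ref{lem:moment} and~\ref{lem:metric}(1), only the origin is mapped to zero. The map is therefore finite, of degree $\deg\Lambda=663$.
\end{proof}

\section{The ED Degree for Non-Generic Charts}\label{sec:special}

In this section we prove Theorem~\ref{thm:special}. Throughout, $h_1=h_2=h$ and the cameras are generic. We first show that the two images contribute equally to the correction in Proposition~\ref{prop:count}. We then compute this contribution for the standard chart.

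\subsection{Parity for a Common Chart}

\begin{proposition}\label{prop:parity}
The set $\PP(B)$ is finite, and each of its points has $x_1=0$ or $x_2=0$. Moreover, $\EDD X_{\mathcal C}(h,h)=663-2e(h)$, where $e(h)$ is the sum of the $e_b$ over the points with $x_2=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:metric}(1), the cone $R:=\{(q,\xi)\in Z_h\mid q\xi=0\}$ meets the hyperplane $\{q^\sharp+\xi=0\}$ of $Z_h$ only at the origin. So $R$ is a finite union of lines, and it does not depend on the cameras. Every nonzero point of $R$ has $\xi\ne0$, because the metric is nondegenerate on $\ker h$.

By Lemma~\ref{lem:moment}, $B\subset R\times R$. For fixed nonzero $\xi_1,\xi_2$ and generic cameras, $\bar\xi_1$ and $\bar\xi_2$ are linearly independent. By \eqref{eq:closed}, no point of $B$ has both components nonzero. This proves the first statement.

By generic flatness, the sum of the $e_b$ over the points with $x_2=0$ is constant on a dense open set of camera pairs. The same holds for $x_1=0$. Exchanging the cameras exchanges the two sums, so they are equal.
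\end{proof}

\subsection{The Multiplicity for the Standard Chart}

Now let $h=\diag(0,0,1)$, so that $h=o^2$ for the image point $o=(0,0,1)$. Let $\bar o_1,\bar o_2\in W$ be the projections of $o$ from the two images. They are linearly independent, since the cameras are generic. By Lemma~\ref{lem:metric}, the only point that can contribute to $e(h)$ is
\[
b:=\big((0,h),(0,0)\big).
\]
We study it in the affine chart $(\xi_1)_{33}=1$ of $\PP(\Lambda)$. Every point of $f^{-1}(b)$ has $P_1=P_1'=o$, and so lies over $s_0:=(\bar o_1,\bar o_1)\in S$.

\begin{lemma}\label{lem:second}
For all $s$ in a Zariski neighborhood of $s_0$, the map $\rho_2$ has no zero on $(N\oplus\Xi)|_{\pi^{-1}(s)}$ outside the zero section.
\end{lemma}

\begin{proof}
The condition is open because $\pi$ is proper, so it suffices to treat $s_0$. Over a general point of $M$ we have $q=k\ell^2+c\alpha^2+c'\alpha'^2$ and $\xi\in\langle PP'\rangle$. Thus $\xi(q)=0$. Also $\xi(dq)=0$ along the fibers of $\pi$, on which $\alpha$ and $\alpha'$ are constant. By continuity, these identities hold wherever $\pi$ is smooth. In particular, they hold over a dense subset of $\pi^{-1}(s_0)$.

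Apply Lemma~\ref{lem:moment}, with $n=1$, to the images of the bundle over the two components of this fiber, moving only the coordinates of the second image. By Lemma~\ref{lem:metric}(2), a zero of $\rho_2$ has $q_2=0$ and $\xi_2\in\langle h\rangle$. Then $\bar\xi_2\in\langle\bar o_1^2\rangle\cap\langle\bar o_2^2\rangle=0$, and so $\xi_2=0$.
\end{proof}

\begin{lemma}\label{lem:cone}
On the tangent cone of $\PP(\Lambda)$ at $b$, the form $h(q_1)$ vanishes identically, and the eleven linear forms $(v_1,\rho_2)$ vanish simultaneously only at the origin.
\end{lemma}

\begin{proof}
Let $x\in\Lambda$ tend to $b$ in our chart, and lift $x$ to $\Gamma_0$. As $f$ is proper, the lifts approach $f^{-1}(b)$. Lemma~\ref{lem:second} and compactness give $|x_2|=O(|\rho_2(x_2)|)$. The vectors $\bar P_1,\bar P_1'$ stay away from zero. So by \eqref{eq:phi}, the equations $\Phi=\Phi'=0$ show that $q_1(P_1,\cdot)$ and $q_1(P_1',\cdot)$ are $O(|x_2|^2)$. Hence
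\begin{equation}\label{eq:estimate}
q_1\xi_1=q_1h+q_1(\xi_1-h)=O(|x_2|^2).
\end{equation}

A point $((\tilde q,\tilde\xi),\tilde x_2)$ of the tangent cone is a limit of vectors $(x-b)/\eta$ with $\eta\to0$. Dividing \eqref{eq:estimate} by $\eta$ gives $\tilde qh=0$. So the third row and column of $\tilde q$ vanish, and in particular $h(\tilde q)=0$.

Suppose that $v_1$ and $\rho_2$ vanish at this point. Then $x_2=o(\eta)$, so $\tilde x_2=0$. Since $\tilde\xi_{33}=\tilde q_{33}=0$, we also have $\tilde\xi=-\tilde q^\sharp$. The first two columns of $q_1h$ are zero. Dividing the first two columns of \eqref{eq:estimate} by $\eta^2$ shows that the first two columns of $\tilde q\tilde q^\sharp$ vanish. Its third column vanishes as well. By Lemma~\ref{lem:metric}(1), $\tilde q=0$, and then $\tilde\xi=0$.
\end{proof}

We use the following standard fact; see \cite[Section~4.3 and Corollary~12.4]{Fulton}. Consider a point of a scheme of pure dimension $k$, and $k$ linear forms whose only common zero on the tangent cone is the origin. Then these forms generate a reduction of the maximal ideal, and their intersection multiplicity is the multiplicity of the scheme at the point.

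By Lemma~\ref{lem:cone}, this applies on $\PP(\Lambda)$ both to $(v_1,\rho_2)$ and to $(h(q_1)-h(q_2),v_1,v_2)$. It also applies on $\PP(\Lambda')$ to $(v_1,v_2)$. Consequently, $e_b$ is the intersection multiplicity of $(v_1,\rho_2)$ with $\PP(\Lambda)$ at $b$.

\begin{proposition}\label{prop:25}
For the standard chart, $e(h)=e_b=25$.
\end{proposition}

\begin{proof}
We intersect with $\rho_2=0$ first. Consider the conormal varieties of the double lines and of the singular conics,
\[
\Lambda_1:=\{q\xi=0,\ \rank q\le1,\ \rank\xi\le2\},\qquad
\Lambda_2:=\{q\xi=0,\ \rank q\le2,\ \rank\xi\le1\}.
\]
Both are irreducible of dimension $6$. We claim that, near $b$,
\begin{equation}\label{eq:cycle}
\{\rho_2=0\}\cdot[\Lambda]=6\,[\Lambda_1\times0]+[\Lambda_2\times0].
\end{equation}

Let $U$ be the preimage, in the total space of $N\oplus\Xi$, of a small Zariski neighborhood of $(0,h)$. We may assume that $\lambda\lambda'\ne0$ and $\xi\ne0$ on $U$, and that Lemma~\ref{lem:second} holds over the image of $U$ in $S$. We restrict $\TT$ to the points whose first component lies in $U$.

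By Lemma~\ref{lem:second}, the map $\TT\to U\times\CC^6$ given by the first component and $\rho_2$ is proper. Its degree is the integral of $s(N\oplus\Xi)$ over a fiber of $\pi$, which is $\sigma_0|_{r=1}=6$ by Lemma~\ref{lem:push}. Its restriction over $E\times_SE$ maps onto $U|_E\times\CC^6$. The degree of this restriction is the coefficient of $1$ in $\kappa|_{r=1}$, which is $4$.

Where $\rho_2=0$ we have $x_2=0$, so there $\Phi,\Phi'$ are the pullbacks of $\varphi,\varphi'$ from $U$. By the commutativity of intersection with divisors and the projection formula, the classes $\{\rho_2=0\}\cdot[\Gamma]$ and $\{\rho_2=0\}\cdot[\Gamma_1]$ push forward to
\[
6\,[\varphi=\varphi'=0]\qquad\text{and}\qquad4\,[\varphi=\tau=0],
\]
respectively. These are equalities of cycles, since the supports in $U$ have the expected dimension $6$. By Lemma~\ref{lem:rank},
\[
[\varphi=\varphi'=0]=[\varphi=\psi=0]+[\varphi=\tau=0],
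\]
and both terms on the right are reduced and irreducible.

A general point of the first term has $q\in\langle\ell^2\rangle$ and $\xi\in\langle PP'\rangle$. So this term maps onto $\Lambda_1$ with degree two. At a general point of the second term we have $P=P'$ and $\xi\in\langle P^2\rangle$. The point of $E$ records a line $m$ through $P$, and $q\in\langle m^2,\alpha^2\rangle$. A general conic singular at $P$ lies in this span for exactly one line $m$. So the second term maps birationally onto $\Lambda_2$.

Since $2[\Lambda]=f_*([\Gamma]-[\Gamma_1])$, twice the left side of \eqref{eq:cycle} is $12\,[\Lambda_1\times0]+(6-4)\,[\Lambda_2\times0]$. This proves the claim.

In particular, $\Lambda_1\times0$ and $\Lambda_2\times0$ lie in $\Lambda$. By Lemma~\ref{lem:cone}, intersecting them with $v_1=0$ gives their multiplicities at $(0,h)$. The variety $\Lambda_2$ is smooth there, because it is a vector bundle over the matrices $\xi$ of rank one. For $\Lambda_1$, use the invertible entry $\xi_{33}$ to clear the rest of the third row and column of $\xi$ by a change of basis. Then $q\xi=0$ forces the third row and column of $q$ to vanish. Thus $\Lambda_1$ is locally the product of a smooth variety with the set of pairs of singular symmetric $2\times2$ matrices whose product is zero. That set is the cone over the rational normal scroll of type $(2,2)$, which has degree $4$. We conclude that $e_b=6\cdot4+1=25$.
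\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
By Proposition~\ref{prop:parity}, the ED degree is $663-2e(h)$ with $e(h)\ge0$. It is therefore odd and at most $663$. For the standard chart, Proposition~\ref{prop:25} gives $663-2\cdot25=613$.
\end{proof}

\end{document}
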